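# Global Worst-Case Analysis for Monotone Stochastic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the worst-case performance of a stochastic system whose i.i.d. input distribution ranges over a Kullback–Leibler (KL) ball. This program is non-convex, and existing methods give small-radius expansions or stationary points. We solve it globally, up to a factor $1+\varepsilon$ in the radius, for systems that are monotone in their real-valued inputs. These include first-come-first-serve queues with any number of servers. The method is to simulate a short list of scenarios that does not depend on the system. For horizon $T$, the number of replications that is necessary and sufficient is $T^{\Theta(1/\varepsilon)}$. For an empirical baseline with $n$ points, $n^{\Theta(1/\sqrt\varepsilon)}$ scenarios are necessary and sufficient to handle all horizons, including steady state. Finally, we find the exact radius at which the worst-case values are simultaneous finite-sample confidence bounds for all monotone systems. It is asymptotic to $(\log n)/(2n)$.

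## 1 Introduction

The output of a stochastic model is only as reliable as the distribution of its inputs. A standard safeguard is to compute the worst performance over a KL ball around the assumed distribution. When that distribution is sampled many times, as the service time distribution of a queue is, the resulting program is infinite-dimensional and non-convex. Lam [13] therefore replaced it by an expansion for vanishing radius, and Ghosh and Lam [7] by a local search. Neither method determines the worst case at a prescribed radius.

This paper solves the program globally for monotone systems. We show that the ball is stochastically dominated by polynomially many distributions lying just outside it, apart from a negligible truncation when the baseline is continuous. The same distributions serve every monotone system, so the worst-case problem becomes a comparison of finitely many ordinary simulations. We prove that no algorithm improves the order of the exponent, and we determine how the radius should be chosen from data.

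## 2 Formulation and Highlights

Let $P_0$ be a *baseline* distribution on $\mathbb R$. Write $D(Q\|P_0)=E_0[L\log L]$, where $L=dQ/dP_0$, and let $\mathcal B(\eta)=\{Q\ll P_0:D(Q\|P_0)\le\eta\}$. For a *performance measure* $\theta$, we want to compute
$$V(\eta)=\sup_{Q\in\mathcal B(\eta)}\theta(Q).\tag{1}$$
In the finite horizon problem of [13],
$$\theta(Q)=E[h(X_1,\dots,X_T,Z)],\qquad X_t\overset{i.i.d.}{\sim}Q.\tag{2}$$
Here $h$ is a cost function, and $Z$ collects any other randomness, independent of the $X_t$ and with known law.

Write $Q\preceq Q'$ if $Q(x,\infty)\le Q'(x,\infty)$ for all $x$. We call $\theta$ *monotone* if $Q\preceq Q'$ implies $\theta(Q)\le\theta(Q')$. This holds in (2) whenever $h$ is nondecreasing in each $X_t$. Examples include waiting times of $G/GI/s$ queues as functions of the service times [12], which is the example studied in [13]. Others are departure times in tandem and fork-join networks, project completion times, and ruin indicators; see [17] for background.

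The first order approximation in [13] can miss the worst case entirely when $T$ is large. Let $P_0$ have bounded support and mean zero, and let $h$ indicate that $X_1+\dots+X_T>aT$, where $a>0$. The first order term is at most $\sqrt{2\eta T\,Var_0(h)}$, which is exponentially small in $T$. Yet $V(\eta)\to1$ whenever the ball contains a distribution with mean above $a$.

We seek an estimate $\hat v$ with the global guarantee
$$V(\eta)-\gamma\ \le\ \hat v\ \le\ V((1+\varepsilon)\eta)+\gamma.\tag{3}$$
Up to the simulation error $\gamma$, such an estimate is a valid bound over the whole ball, and it is attained within a slightly larger ball. For nondecreasing costs and $\gamma=1/4$, we show that the worst-case number of evaluations of $h$ needed for (3) is as follows.

| Setting | Evaluations |
|---|---|
| Atomless baseline, horizon $T$, any $\varepsilon>0$ | $T^{\Theta(1/\varepsilon)}$ |
| Uniform baseline on $n$ points, unrestricted horizon, small $\varepsilon$ | $n^{\Theta(1/\sqrt\varepsilon)}$ |

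Throughout, $C$ and $c$ are positive absolute constants whose values may change, and $d_{TV}(Q,Q')=\sup_A|Q(A)-Q'(A)|$.

## 3 Main Results

### 3.1 Arbitrary Baselines

A *distortion* is a continuous, concave, nondecreasing function $G$ on $[0,1]$ with $G(0)=0$ and $G(1)=1$. It defines a *scenario* $Q_G$ by
$$Q_G(x,\infty)=G(P_0(x,\infty)).$$
To sample $Q_G$, draw $S$ with distribution function $G$ and return $F_0^{-1}(1-S)$, where $F_0^{-1}$ is the quantile function of $P_0$.

**Theorem 1.** *Let $\eta,\varepsilon>0$ and $0<\delta\le1/2$. There are explicit piecewise linear distortions $G_1,\dots,G_N$, with*
$$N\le C\left(\frac{1+1/\varepsilon}{\delta}\right)^{C/\varepsilon},$$
*such that the following holds for every baseline $P_0$.*

1. *Every $Q_{G_j}$ lies in $\mathcal B((1+\varepsilon)\eta)$.*
2. *For every $Q\in\mathcal B(\eta)$ there are $Q'\in\mathcal B(\eta)$ and $j$ with $d_{TV}(Q,Q')\le\delta$ and $Q'\preceq Q_{G_j}$.*

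To turn this into an algorithm we need one condition on the cost.

**Assumption 1.** The cost $h$ in (2) takes values in $[0,1]$ and is nondecreasing in each $X_t$.

**Corollary 1.** *Suppose Assumption 1 holds, and let $\alpha,\gamma\in(0,1)$. Take $\delta=\gamma/(2T)$ in Theorem 1, and run $\lceil2\gamma^{-2}\log(2N/\alpha)\rceil$ replications under each scenario. With probability at least $1-\alpha$, the largest sample mean $\hat v$ satisfies (3), and the scenario that produces it has performance at least $V(\eta)-2\gamma$.*

*Proof.* Coupling the inputs one at a time gives $|\theta(Q)-\theta(Q')|\le T\,d_{TV}(Q,Q')$. So Theorem 1 implies
$$V(\eta)-\gamma/2\le\max_j\theta(Q_{G_j})\le V((1+\varepsilon)\eta).$$
By Hoeffding's inequality, with probability at least $1-\alpha$ all sample means are within $\gamma/2$ of their expectations. ∎

The number of replications is polynomial in $T$ and $1/\gamma$, and its bound does not depend on $\eta$ or $P_0$.

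### 3.2 Empirical Baselines and Steady-State Problems

For an empirical baseline, no truncation is needed and the exponent improves.

**Theorem 2.** *Let $n\ge2$, $\eta>0$ and $0<\varepsilon\le1$. There are distortions $G_1,\dots,G_N$, with $N\le(n/\varepsilon)^{C/\sqrt\varepsilon}$, such that the following holds. If $P_0$ is discrete and all its atoms have mass at least $1/n$, then for every monotone $\theta$ with values in $[-\infty,\infty]$,*
$$V(\eta)\le\max_j\theta(Q_{G_j})\le V((1+\varepsilon)\eta).\tag{4}$$

No continuity, moment or mixing condition is imposed. Thus (4) applies to steady-state means, quantiles and rare-event probabilities of the waiting time in a $GI/GI/s$ queue. It applies at any load, even if the ball contains unstable models.

### 3.3 Lower Bounds

Consider any randomized algorithm that knows $P_0,\eta,\varepsilon,T$ and evaluates $h$ at no more than $q$ adaptively chosen points of $\mathbb R^T$. This includes any form of importance sampling or common random numbers. Call it *correct* if it achieves (3) with $\gamma=1/4$, with probability at least $2/3$, for every nondecreasing Borel function $h:\mathbb R^T\to\{0,1\}$.

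**Theorem 3.**

(a) *Let $P_0$ be atomless, $0<\eta\le1$, $\varepsilon>0$, and $T\ge64\,\eta^{-4}\min(\varepsilon,1)^{-12}$. Every correct algorithm has $q\ge c\,T^{c/\varepsilon}$.*

(b) *Let $0<\eta\le1/121$ and $0<\varepsilon\le48^{-2}$. Let $P_0$ be uniform on $n\ge4/(\varepsilon\eta)$ points, and let $T\ge8n^2$. Every correct algorithm has $q\ge c\,\eta^{-c/\sqrt\varepsilon}$.*

Part (a) matches Corollary 1. Part (b), with $\eta=n^{-1/2}$, matches Theorem 2. The same constructions show that both the slack $\varepsilon$ and monotonicity are needed.

**Corollary 2.** *Let $P_0$ be atomless, $\eta=1$ and $T\ge64$. Then $q\ge c\exp(cT^{1/12})$ in each of the following cases:*

1. *the algorithm is correct with $\varepsilon=0$;*
2. *for some $\varepsilon$, however large, the algorithm gives the same guarantee for all differences of two nondecreasing indicator functions.*

Giving the cost explicitly does not remove the difficulty.

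**Proposition 1.** *Let $P_0=Exp(1)$, $\eta=1$ and $T=2$, and let $h$ be a step function satisfying Assumption 1, given as a table. Unless $\mathrm P=\mathrm{NP}$, no deterministic algorithm achieves (3) in time polynomial in the size of the table, $1/\varepsilon$ and $1/\gamma$.*

### 3.4 Choice of the Radius

Suppose the true distribution $P$ is supported in $(-\infty,b]$, with $b$ known. We observe i.i.d. data $\xi_1,\dots,\xi_{n-1}$ from $P$, put $\xi_n=b$, and let $P_0$ be the empirical distribution of these $n$ points.

Let $n_1,\dots,n_K$ be the cycle lengths of a uniform random permutation of $n$ objects. Given these lengths, let $(D_1,\dots,D_K)$ be Dirichlet$(n_1,\dots,n_K)$, and define
$$\Delta_n=\sum_{i=1}^KD_i\log\frac{nD_i}{n_i}.$$

**Theorem 4.** *For every $n\ge2$ and $\eta>0$,*
$$\Pr\big(\theta(P)\le V(\eta)\text{ for every monotone }\theta\big)\ge\Pr(\Delta_n\le\eta),$$
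*with equality if $P$ is atomless. Moreover, $2n\Delta_n/\log n\to1$ in probability.*

If $\eta$ is the $1-\alpha$ quantile of $\Delta_n$, the middle term of (4) is therefore a finite-sample $1-\alpha$ confidence bound. It is valid for all monotone systems and horizons at once, including any system selected after seeing the data.

### 3.5 Discussions

1. Best-case values follow by replacing $X_t$ with $-X_t$ and $\theta$ with $-\theta$. For $d$ independent input streams, each with its own ball and direction of monotonicity, we replace the streams one at a time and use $N^d$ scenarios.

2. The two sides of (3) are close for most radii. Since $V$ is nondecreasing, Assumption 1 gives
$$\int_0^\infty[V((1+\varepsilon)\eta)-V(\eta)]\,\frac{d\eta}{\eta}\le\log(1+\varepsilon).$$

3. Corollary 1 extends to monotone measures whose $[0,1]$-valued cost is determined at a stopping time $\tau$, provided $E_Q\tau\le T$ on $\mathcal B((1+\varepsilon)\eta)$. Indeed, coupled inputs disagree by time $\tau$ with probability at most $E_Q\tau\cdot d_{TV}(Q,Q')$.

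4. We have not optimized the constants, and the scenario lists are long when $\varepsilon$ is small. The lower bounds concern the class of monotone costs. They do not exclude faster methods for a particular queue.

## 4 Connections to Earlier Work

The first related line of work is robust simulation. For linear $\theta$, program (1) is convex and is solved by exponential tilting [8, 10]. For i.i.d. inputs, [13] gives the expansion as $\eta\to0$, and [7] a stochastic Frank–Wolfe method with local guarantees. For Wasserstein balls with i.i.d. structure, [11] gives convex relaxations that converge for concave costs. Robust selection of the best [6] starts from a finite set of input scenarios; Theorems 1 and 2 reduce a KL ball to such a set. On the choice of radius, [14] obtains asymptotic coverage for one finite horizon measure with an empirical likelihood radius of order $1/n$, and [5] studies confidence bands for the output distribution. We know of no earlier polynomial-time global guarantee or complexity lower bound for (1) with monotone costs.

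The second line supplies our tools. Identity (5) below is known in information theory [19], and the pointwise order of profiles is Blackwell's order on binary experiments [3]. Replacing one experiment by a simpler dominating one is called channel upgrading in coding theory [18, 20]. Here one small family must dominate an entire ball. For small $\varepsilon$, Lemma 3 is a one-sided version of known entropy bounds for monotone densities, and it uses Birgé's geometric partition [2]. Lemma 4 rests on Bronshtein's entropy bound [4]. Theorem 4 applies the classical description of convex minorants by random permutations [1]. Groeneboom and Pyke [9] analyzed closely related statistics.

## 5 Mathematical Developments for the Upper Bounds

We represent each distribution by a unimodal curve whose area is its divergence. Any majorant of the curve yields a dominating scenario. It then remains to find a few majorants with little excess area. The lemmas are proved in Section 7.

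**Step 1: Divergence as an Area.** The *profile* of a random variable $L\ge0$ with mean one is
$$\pi_L(t)=E(L-t)^+-(1-t)^+=\begin{cases}E(t-L)^+,&0\le t\le1,\\ E(L-t)^+,&t\ge1.\end{cases}$$
It is continuous, vanishes at $0$ and $\infty$, and is nondecreasing on $[0,1]$ and nonincreasing on $[1,\infty)$. For $m\ge0$, define the *area* $\|m\|=\int_0^\infty m(t)\,dt/t$. Fubini's theorem gives
$$\|\pi_L\|=E[L\log L-L+1]=E[L\log L].\tag{5}$$

Write $\pi_Q$ for the profile of $dQ/dP_0$ under $P_0$. Then $\|\pi_Q\|=D(Q\|P_0)$ and $\pi_Q(1)=d_{TV}(Q,P_0)$. For every Borel set $A$,
$$Q(A)-tP_0(A)\le(1-t)^++\pi_Q(t).\tag{6}$$

For a distortion $G$, write $\pi_G$ for the profile of $G'(U)$, with $U$ uniform on $(0,1)$. Then
$$\max_{0\le s\le1}\{G(s)-ts\}=(1-t)^++\pi_G(t),\qquad D(Q_G\|P_0)\le\|\pi_G\|.\tag{7}$$
The equality holds because $G'$ is nonincreasing. The inequality is the data processing inequality for the map $s\mapsto F_0^{-1}(1-s)$.

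**Step 2: From Majorants to Scenarios.** Call a measurable function $m:[0,\infty)\to[0,\infty)$ *admissible* if $m(0)=0$ and $m(t)=0$ for all large $t$.

**Lemma 1.** *If $m$ is admissible, then*
$$G(s)=\inf_{t\ge0}\{ts+(1-t)^++m(t)\}\tag{8}$$
*is a distortion with $D(Q_G\|P_0)\le\|m\|$. Moreover, $Q\preceq Q_G$ whenever $\pi_Q\le m$.*

**Step 3: Counting Majorants.** The next lemma removes the tails of a profile.

**Lemma 2.** *For $Q\ll P_0$ and $\delta>0$, there is $Q'\ll P_0$ with $d_{TV}(Q,Q')\le\delta$ and $\pi_{Q'}=(\pi_Q-\delta)^+$.*

For arbitrary baselines we use only the monotonicity of the two halves of the profile.

**Lemma 3.** *For $\varepsilon>0$ and $W\ge2$, there is a family of at most $C((1+1/\varepsilon)W)^{C/\varepsilon}$ nonnegative step functions on $[0,\infty)$, each with bounded support and equal to $1$ at $0$, with the following property. If $f:[0,\infty)\to[0,1]$ is nonincreasing, vanishes on $[W,\infty)$ and has $\int f\le1$, then some member $\bar f$ satisfies $\bar f\ge f$ and $\int\bar f\le\int f+\varepsilon$.*

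For empirical baselines we also use their convexity.

**Lemma 4.** *In the setting of Theorem 2, there are at most $(n/\varepsilon)^{C/\sqrt\varepsilon}$ admissible functions, depending only on $n,\eta,\varepsilon$ and each of area at most $(1+\varepsilon)\eta$, such that the profile of every $Q\in\mathcal B(\eta)$ lies below one of them.*

*Proof of Theorem 1.* Let $Q\in\mathcal B(\eta)$, and take $Q'$ from Lemma 2. By (5), $Q'\in\mathcal B(\eta)$. The function $y\mapsto\pi_Q(e^y)$ is unimodal about $0$ with integral at most $\eta$, so $|y|\pi_Q(e^y)\le\eta$. Hence the nonincreasing functions
$$f_\pm(z)=\pi_{Q'}(e^{\pm\eta z}),\qquad z\ge0,$$
vanish for $z\ge1/\delta$. They also satisfy $\int f_++\int f_-\le1$.

Take the family of Lemma 3 with parameters $\varepsilon/2$ and $W=1/\delta$. For each pair of members with $\int\bar f_++\int\bar f_-\le1+\varepsilon$, define $m(e^{\pm\eta z})=\bar f_\pm(z)$ and $m(0)=0$. Each such $m$ is admissible and has area at most $(1+\varepsilon)\eta$, and one of them majorizes $\pi_{Q'}$. Lemma 1 gives both assertions. Since $m$ is a step function, (8) is a minimum of finitely many affine functions. ∎

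*Proof of Theorem 2.* Apply Lemma 1 to the functions of Lemma 4. The resulting scenarios lie in $\mathcal B((1+\varepsilon)\eta)$, and each member of $\mathcal B(\eta)$ is dominated by one of them. ∎

## 6 Mathematical Developments for the Lower Bounds

### 6.1 Reduction to a Packing Problem

Say that $Q$ *$\delta$-covers* $Q'$ if $Q(x,\infty)\ge Q'(x,\infty)-\delta$ for all $x$.

**Lemma 5.** *Let $(Q_\sigma)$ be a finite family in $\mathcal B(\eta)$. Suppose every $Q\in\mathcal B((1+\varepsilon)\eta)$ $\delta$-covers $Q_\sigma$ for at most a fraction $p$ of the indices $\sigma$. If $T\ge8/\delta^2$, every correct algorithm has $q\ge1/(3p)$.*

*Proof.* Let $S_\sigma$ be the set of $\mathbf x\in\mathbb R^T$ whose empirical distribution $(\delta/2)$-covers $Q_\sigma$. Let $S_0$ be the set of points that lie in $S_\sigma$ for more than a fraction $p$ of the indices. The functions $h_0=1_{S_0}$ and $h_\sigma=1_{S_0\cup S_\sigma}$ are Borel and nondecreasing.

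By Fact A in the Appendix, with probability at least $1-2e^{-4}>0.9$, the empirical distribution function of $T$ samples is uniformly within $\delta/2$ of the true one. On this event, a sample from any $Q\in\mathcal B((1+\varepsilon)\eta)$ lies outside $S_0$, and a sample from $Q_\sigma$ lies in $S_\sigma\setminus S_0$. So $V((1+\varepsilon)\eta)\le0.1$ for $h_0$, while $V(\eta)\ge0.9$ for each $h_\sigma$. A correct algorithm therefore returns $\hat v>1/2$ with probability at most $1/3$ on $h_0$, and at least $2/3$ on each $h_\sigma$.

At any given point, $h_\sigma\ne h_0$ for at most a fraction $p$ of the indices. Run the algorithm on $h_0$, and then with the same random seed on a uniformly chosen $h_\sigma$. The two runs differ with probability at most $qp$. Hence $qp\ge1/3$. ∎

We construct the family through profiles. Any $L\ge0$ with mean one has the law of $G'(U)$, where the distortion $G$ is the integral of its decreasing rearrangement. Write $Q_L=Q_G$, so that $D(Q_L\|P_0)\le\|\pi_L\|$. If $Q\ll P_0$ and $Q$ $\delta$-covers $Q_L$, then
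$$\pi_Q\ge\begin{cases}\pi_L-\delta,&\text{if }P_0\text{ is atomless},\\ \pi_L-\delta-2/n,&\text{if }P_0\text{ is uniform on }n\text{ points and }L\le2.\end{cases}\tag{9}$$
To see this, take $A=(x,\infty)$ in (6) and compare with (7). In the first case, $P_0(A)$ takes every value $s\in(0,1)$. In the second, rounding $s$ down to a multiple of $1/n$ lowers $G(s)-ts$ by at most $2/n$.

In each construction, $\sigma$ selects one item from each of $s$ groups of $r$ items. Suppose at most $\kappa rs$ items are *available*. By the inequality of arithmetic and geometric means,
$$\text{the fraction of indices that use only available items is at most }\kappa^s.\tag{10}$$

### 6.2 Proof of Theorem 3(a)

Put
$$\lambda=\min(\varepsilon,1),\quad B=\lfloor\tfrac14\log_2T\rfloor,\quad y_i=2^i\lambda^{-2},\quad W=y_B,\quad\delta=\lambda\eta/W.$$
The condition on $T$ gives $B\ge1$ and $8/\delta^2\le8\sqrt T\lambda^{-6}\eta^{-2}\le T$.

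Let $f\ge0$ be a right-continuous nonincreasing step function that is constant on $[0,y_0)$, vanishes on $[W,\infty)$, and has $\int f\le\eta$. Write $f=\sum_lw_l1_{[0,v_l)}$ with $w_l>0$. Then $\sum_l w_l=f(0)\le\eta\lambda^2\le1$.

Let $L$ equal $e^{v_l}$ with probability $w_le^{-v_l}$. On the remaining event, let it equal the constant in $[0,1]$ that makes $EL=1$. Then $E[L\log L]\le\sum_l w_lv_l\le\eta$, so $Q_L\in\mathcal B(\eta)$. For $y\ge0$,
$$\pi_L(e^y)=\sum_lw_l(1-e^{y-v_l})^+\ge(1-e^{-1/\lambda})f(y+1/\lambda)\ge\frac{f(y+1/\lambda)}{1+\lambda}.$$

Fix $Q\in\mathcal B((1+\varepsilon)\eta)$. If it $\delta$-covers $Q_L$, then (9) gives $f\le F$ on $[0,W)$, where
$$F(y)=\begin{cases}\eta\lambda^2,&y<1/\lambda,\\(1+\lambda)\big(\pi_Q(e^{y-1/\lambda})+\delta\big),&y\ge1/\lambda.\end{cases}$$
The function $F$ does not depend on $f$, and
$$\int_0^WF\le\lambda\eta+(1+\lambda)(1+\varepsilon+\lambda)\eta\le(1+6\varepsilon)\eta.\tag{11}$$
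It remains to construct functions $f_\sigma$ of the above form such that few lie below any one $F$.

**Case $\varepsilon\le1/192$.** Let $k=\lfloor1/(192\varepsilon)\rfloor$ and $s=kB$. Cut each block $[y_i,y_{i+1})$, $0\le i<B$, into $2k$ equal cells. For a parameter $\beta>0$, let $f_*=\beta/y_0$ on $[0,y_0)$, and let
$$f_*=\frac{\beta}{y_i}\Big(1-\frac l{4k}\Big)\quad\text{on cell }l=1,\dots,2k\text{ of block }i.$$
To *raise* a cell of block $i$ is to add $\beta/(4ky_i)$ on it. This increases the integral by $u=\beta/(8k^2)$. The raised value equals the value of $f_*$ just to the left of the cell, so raising any set of cells preserves monotonicity.

Pair the cells, and let $f_\sigma$ raise one cell in each of the $s$ pairs. All $f_\sigma$ have the same integral, and we choose $\beta$ so that it equals $\eta$. Then $\eta\le(B+1)\beta\le16ksu$.

Suppose $F$ majorizes some $f_\sigma$, so that $F\ge f_*$. Call a cell available if $F$ is at least the raised value throughout it. By (11), the number of available cells is at most
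$$s+6\varepsilon\eta/u\le s+96\varepsilon ks\le3s/2.$$
By (10), Lemma 5 applies with $p=(3/4)^{kB}$. Since $kB\ge c\varepsilon^{-1}\log T$, the bound follows.

**Case $\varepsilon>1/192$.** Let $r=\lceil4(1+6\varepsilon)\rceil\le C\varepsilon$ and $s=\lfloor B/r\rfloor$. It suffices to prove $q\ge2^{B/r}/6$. This is trivial if $s=0$, because $q\ge1$.

Otherwise, divide the functions
$$R_j=\frac{\eta}{sy_j}1_{[0,y_j)},\qquad1\le j\le rs,$$
into $s$ groups of size $r$. Let $f_\sigma$ be the maximum of one function from each group, so that $\int f_\sigma\le\eta$. Call $R_j$ available if $R_j\le F$. In that case $F$ has integral at least $\eta/(2s)$ over $[y_{j-1},y_j)$. By (11), at most $2(1+6\varepsilon)s\le rs/2$ functions are available. Lemma 5 applies with $p=2^{-s}$ and gives the bound. ∎

*Proof of Corollary 2.* Use the construction above with $\varepsilon'=(64/T)^{1/12}$. An algorithm that is correct with no slack is correct with slack $\varepsilon'$, which gives the first claim.

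For the second, we may assume $T$ is large, since $q\ge1$. In the proof of Lemma 5, replace $h_0$ by the zero function and $h_\sigma$ by $h_\sigma-h_0=1_{S_\sigma\setminus S_0}$. The former has worst-case value zero at every radius, and the latter has $V(1)\ge0.9$. The rest of the argument is unchanged. ∎

### 6.3 Proof of Theorem 3(b)

Put
$$k=\lfloor1/(48\sqrt\varepsilon)\rfloor,\quad B=\lfloor\tfrac14\log_2(1/\eta)\rfloor,\quad s=kB,\quad z_i=2^{-i-1}.$$
For a random variable $Y\in[0,1/2]$, let $L=1\pm Y$ with an independent fair sign. Then $\pi_L(1\pm z)=\frac12E(Y-z)^+$, so
$$\|\pi_L\|=\int_0^{1/2}\frac{E(Y-z)^+}{1-z^2}\,dz.\tag{12}$$
The weight $1/(1-z^2)$ lies in $[1,4/3]$, and the unweighted integral equals $EY^2/2$.

Cut each block $[z_i,2z_i]$, $1\le i\le B$, into $2k$ equal cells. Give $Y$ an atom of mass $\beta/z_i^2$ at the midpoint of each cell of block $i$, and put the remaining mass at zero. Call the resulting profile $\pi_*$. Each of the $2s$ nonzero atoms contributes between $\beta$ and $4\beta$ to $EY^2$. Hence
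$$s\beta\le\|\pi_*\|\le16s\beta/3.$$

To *split* a cell is to move its atom in equal halves to its endpoints. This adds to the profile a nonnegative bump, supported on the points $1\pm z$ with $z$ in the cell. It increases $EY^2$ by $\beta/(16k^2)$. So by (12), the bump has area between $u$ and $4u/3$, where $u=\beta/(32k^2)$.

Both $\|\pi_*\|$ and $u$ are linear in $\beta$. Choose $\beta$ so that $\|\pi_*\|+4su/3=\eta$. Then
$$s\beta\le\eta\le6s\beta=192k^2su.$$
This choice is legitimate, because the nonzero atoms have total mass at most $11k\beta4^B\le11\sqrt\eta\le1$.

Pair the cells, and let $L_\sigma$ result from splitting one cell in each pair. Then $Q_{L_\sigma}\in\mathcal B(\eta)$.

Take $\delta=1/n$. Suppose $Q\in\mathcal B((1+\varepsilon)\eta)$ $\delta$-covers some $Q_{L_\sigma}$. By (9), the function $F=\pi_Q+3/n$ majorizes $\pi_{L_\sigma}$, and hence $\pi_*$. Also,
$$\int_{1/2}^{3/2}F(t)\,\frac{dt}t\le(1+\varepsilon)\eta+\frac4n\le(1+2\varepsilon)\eta.$$
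Call a cell available if $F-\pi_*$ majorizes its bump. The bumps do not overlap, so the number of available cells is at most
$$\frac{(1+2\varepsilon)\eta-\|\pi_*\|}{u}\le\frac{4s}3+384\varepsilon k^2s\le\frac{3s}2.$$
By (10), Lemma 5 applies with $p=(3/4)^s$. Finally, $s\ge c\,\varepsilon^{-1/2}\log(1/\eta)$. ∎

## 7 Proofs

### 7.1 Proofs in Section 5

*Proof of Lemma 1.* As an infimum of nondecreasing affine functions, $G$ is concave and nondecreasing. Choose $R\ge1$ with $m(R)=0$. Each term in (8) is at least $s$, and the choices $t=0$ and $t=R$ give $G(s)\le\min(1,Rs)$. So $G$ has the required endpoint values and is continuous there.

By (8), $G(s)-ts\le(1-t)^++m(t)$ for all $s$ and $t$. Thus (7) gives $\pi_G\le m$ and the bound on the divergence. If $\pi_Q\le m$, then minimizing over $t$ in (6) gives $Q(A)\le G(P_0(A))$. Take $A=(x,\infty)$. ∎

*Proof of Lemma 2.* If $\pi_Q(1)\le\delta$, take $Q'=P_0$. Otherwise choose $a<1<b$ with $\pi_Q(a)=\pi_Q(b)=\delta$. With $L=dQ/dP_0$, put
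$$L'=L+(a-L)^+-(L-b)^+.$$
This is $L$ clipped to $[a,b]$. We have $E_0L'=1$ and $E_0|L-L'|=2\delta$. The profile of $L'$ is $\pi_Q-\delta$ on $[a,b]$ and zero elsewhere. Take $dQ'=L'\,dP_0$. ∎

*Proof of Lemma 3.* **Case $\varepsilon<4$.** Let
$$k=\lceil3/\varepsilon\rceil\le7/\varepsilon,\qquad B=\lceil\log_2(kW)\rceil,\qquad u=1/(k^2B).$$
Cut each block $[2^i/k,2^{i+1}/k)$, $0\le i<B$, into $k$ equal cells. Put $\bar f=1$ on $[0,1/k)$ and $\bar f=0$ beyond the last block. On a cell with left endpoint $z$ and width $w$, put
$$\bar f=\frac uw\left\lceil\frac{wf(z)}u\right\rceil.$$
Then $\bar f\ge f$. Every point $y$ of the cell satisfies $z\ge y/(1+1/k)$, so $f(z)\le f(y/(1+1/k))$. Summing over the $kB$ cells gives
$$\int\bar f\le\frac1k+\Big(1+\frac1k\Big)\int f+kBu\le\int f+\varepsilon.$$

Within each block, the integers $\lceil wf(z)/u\rceil$ are nonincreasing, so they form an integer partition. Their total over all blocks is at most $(1+2/k)/u\le3k^2B$. We evaluate the generating function of $B$-tuples of partitions at $e^{-1/k}$. This bounds the number of possible $\bar f$ by
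$$e^{3kB}\prod_{j\ge1}(1-e^{-j/k})^{-B}=\exp\Big(3kB+B\sum_{l\ge1}\frac1{l(e^{l/k}-1)}\Big)\le e^{(3+\pi^2/6)kB}\le(2kW)^{8k}.$$
This is at most $((1+1/\varepsilon)W)^{C/\varepsilon}$.

**Case $\varepsilon\ge4$.** Let $r=\lfloor(\varepsilon-1)/3\rfloor\ge\varepsilon/7$ and $s=\lceil(\log_2W)/r\rceil$. Divide the indices $0,\dots,rs-1$ into $s$ groups of size $r$. Let $H_i$ be the maximum of $2^jf(2^j)$ over $j$ in group $i$, rounded up to a multiple of $1/s$. Since $2^jf(2^j)\le2\int_{2^{j-1}}^{2^j}f$, we have $\sum_iH_i\le3$.

Put $\bar f=1$ on $[0,1)$, put $\bar f=2^{-j}H_i$ on $[2^j,2^{j+1})$ for $j$ in group $i$, and put $\bar f=0$ elsewhere. Then $\bar f\ge f$ and $\int\bar f\le1+3r\le\varepsilon$. The number of possible vectors $(H_i)$ is at most $\binom{4s}s\le16^s\le16W^{28/\varepsilon}$. ∎

*Proof of Lemma 4.* Let $L=dQ/dP_0$ and $a=\min(\sqrt\eta,1)$. Pinsker's inequality gives $d_{TV}(Q,P_0)\le a$, and therefore $|L-1|\le na$. For $z\ge0$, define
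$$f_+(z)=\pi_Q(1+z),\qquad f_-(z)=(1+z)\,\pi_Q\Big(\frac1{1+z}\Big)=E_0(1-(1+z)L)^+.$$
Both functions are convex, nonincreasing and at most $a$. With $\mu_+(dz)=dz/(1+z)$ and $\mu_-(dz)=dz/(1+z)^2$, a change of variables gives
$$\int f_+\,d\mu_++\int f_-\,d\mu_-=\|\pi_Q\|\le\eta.$$

Put $\rho=\varepsilon/24$, $B=\lceil\log_2(4n^2/\rho^2)\rceil$, and, for integers $i$, $z_i=2^i\rho a$ and $I_i=[z_i,z_{i+1})$. Let $(f,\mu)$ be either of the two pairs. We construct a majorant $\bar f$ on three ranges.

*Below $z_0$.* Put $\bar f=a$. Its integral is at most $\rho a^2\le\rho\eta$.

*From $z_B$ on.* Here $f_+=0$, since $z_B\ge2na$. If $na\le1/2$, then also $f_-=0$. In these cases put $\bar f=0$. If $na>1/2$, put $\bar f_-=a$. Then $z_B\ge4n^2a/\rho\ge1/(\rho a)$, so the integral is at most $a/z_B\le\rho\eta$.

*On $I_0,\dots,I_{B-1}$.* Let $H_i$ be the least number at least $f(z_{i-1})$ for which $H_i\mu(I_i)$ is a positive multiple of $\eta/B$. We have $\mu(I_i)\le4\mu(I_{i-2})$, and $f\ge f(z_{i-1})$ on $I_{i-2}$. Hence $\sum_iH_i\mu(I_i)\le5\eta$. There are therefore at most $\binom{5B}B\le32^B$ possible vectors $(H_i)$.

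By convexity, $f$ is Lipschitz on $[z_i,\infty)$ with constant $f(z_{i-1})/(z_i-z_{i-1})\le2H_i/z_i$. So $x\mapsto f(z_i(1+x))/(2H_i)$ is a convex 1-Lipschitz map of $[0,1]$ into itself. By Fact B, we can majorize $f$ on $I_i$, with error at most $2\rho H_i$, by one of $e^{C/\sqrt\rho}$ functions. The excess integral over all these intervals is at most $10\rho\eta$.

Altogether $\int(\bar f-f)\,d\mu\le12\rho\eta=\varepsilon\eta/2$. Define
$$m(1+z)=\bar f_+(z),\qquad m\Big(\frac1{1+z}\Big)=\frac{\bar f_-(z)}{1+z},\qquad m(0)=0.$$
Then $m$ is admissible, $m\ge\pi_Q$, and $\|m\|\le(1+\varepsilon)\eta$. The number of possible $m$ is at most $(32e^{C/\sqrt\rho})^{2B}\le(n/\varepsilon)^{C/\sqrt\varepsilon}$. ∎

### 7.2 Proof of Proposition 1

Take a graph on $\{1,\dots,n\}$ with adjacency matrix $A$ and clique number $\omega$. Put $M=n^5$ and $\kappa=1+(1-1/\omega)/n$. Let $\iota(x)$ be the number of $j\in\{1,\dots,n\}$ with $x\ge n+jM$. Define
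$$h(x,y)=\frac{ij}{2n^2}\Big(1+\frac{A_{ij}}n\Big),\qquad i=\iota(x),\ j=\iota(y),$$
with $h=0$ if $ij=0$. Assumption 1 holds, because $i+1\ge i(1+1/n)$ for $i\le n$.

Given $Q$, put $z_i=iM\,Q(\iota=i)$. By Fact C,
$$2n^2M^2\theta(Q)=\Big(\sum_iz_i\Big)^2+\frac{z^\top Az}n\le\kappa\Big(\sum_iz_i\Big)^2.$$
The variational inequality for KL divergence gives
$$\sum_iz_i=E_Q[M\iota]\le D(Q\|P_0)+\log E_0e^{M\iota}\le D(Q\|P_0)+ne^{-n}.$$

Conversely, let $z$ be uniform on a maximum clique, with total mass $(1+n/M)^{-1}$. Let $Y=n+iM$ with probability $z_i/(iM)$, and $Y=0$ otherwise. Let $Q$ be the law of $Y$ plus an independent $Exp(1)$ variable. Shifting $Exp(1)$ by $y\ge0$ costs divergence $y$, so convexity gives $D(Q\|P_0)\le EY\le1$. By monotonicity of $h$,
$$2n^2M^2\theta(Q)\ge\kappa(1+n/M)^{-2}.$$

Thus (3) with $\varepsilon=\gamma=n^{-16}$ implies $2n^2M^2\hat v=\kappa+O(n^{-4})$. Different clique numbers give values of $\kappa$ at least $n^{-3}$ apart. So for large $n$ the estimate determines $\omega$, which is NP-hard to compute. ∎

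### 7.3 Proof of Theorem 4

The coverage event holds exactly when some $Q\in\mathcal B(\eta)$ satisfies $P\preceq Q$. Sufficiency is clear. For necessity, use the monotone measure $\theta(Q)=1\{P\preceq Q\}$.

Generate the data by applying the quantile function of $P$ to uniform variables with order statistics $U_1<\dots<U_{n-1}$. Put $U_0=0$ and $U_n=1$. Let $Q$ place weights $w_1,\dots,w_n$ on the sorted points. Then $D(Q\|P_0)\le\sum_iw_i\log(nw_i)$, and $P\preceq Q$ provided that
$$w_1+\dots+w_i\le U_i\quad\text{for all }i.\tag{13}$$
If $P$ is atomless, the points are almost surely distinct. In that case the divergence bound is an equality, and (13) is also necessary.

Let $w^*$ be the vector of increments of the greatest convex minorant of $i\mapsto U_i$. It satisfies (13). Sorting any other solution of (13) in increasing order preserves (13) and makes its partial sums convex. They therefore lie below the partial sums of $w^*$. So that solution majorizes $w^*$, and Karamata's inequality shows that $w^*$ minimizes $\sum_iw_i\log(nw_i)$.

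The spacings $U_i-U_{i-1}$ are Dirichlet$(1,\dots,1)$, and they satisfy the hypotheses of Fact D. Since $w^*$ is constant on each face of the minorant, the minimum has the law of $\Delta_n$. This proves the coverage statement.

For the limit, write $D_i=\Gamma_i/\Gamma$, where the $\Gamma_i$ are conditionally independent Gamma$(n_i)$ variables with sum $\Gamma$. With $\psi(x,l)=x\log(x/l)-x+l$,
$$\Gamma\Delta_n=\sum_{i=1}^K\psi(\Gamma_i,n_i)-\psi(\Gamma,n).$$
Since $0\le\psi(x,l)\le(x-l)^2/l$, every term has conditional second moment at most $9$. As $n_i\to\infty$, the central limit theorem shows that $\psi(\Gamma_i,n_i)$ converges in law to $\chi_1^2/2$. Its conditional mean therefore tends to $1/2$.

For a uniform permutation, $K/\log n\to1$ in probability, and the expected number of cycles of length $l\le n$ is $1/l$. Cycles of bounded length thus contribute $O_p(1)$. Chebyshev's inequality, given the cycle lengths, now yields $\Gamma\Delta_n/\log n\to1/2$ in probability. Finally, $\Gamma/n\to1$ in probability. ∎

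## Appendix: Quoted Results

**Fact A** ([15]). If $\hat F$ is the empirical distribution function of $T$ i.i.d. samples from $F$, then $\Pr(\sup|\hat F-F|>x)\le2e^{-2Tx^2}$ for $x>0$.

**Fact B** ([4]). For $0<\rho\le1$, the convex 1-Lipschitz functions from $[0,1]$ to $[0,1]$ have a uniform $(\rho/2)$-net of size at most $e^{C/\sqrt\rho}$. Adding $\rho/2$ to its members gives majorants with error at most $\rho$.

**Fact C** ([16]). For a graph with adjacency matrix $A$ and clique number $\omega$, the maximum of $z^\top Az$ over the probability simplex is $1-1/\omega$.

**Fact D** ([1], Theorem 1). Consider a walk with $n$ exchangeable increments, such that almost surely no two distinct nonempty sets of increments have the same average. Divide the increments into consecutive blocks whose sizes are the cycle lengths of an independent uniform permutation. The unordered collection of pairs (block size, block sum) has the same law as the collection of pairs (length, increment) of the faces of the walk's greatest convex minorant.
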